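# Standard-Model prediction for $K_L\to\ell^+\ell^-$ with the sign of $K_L\to\gamma\gamma$ taken from data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Standard-Model prediction for $K_L\to\ell^+\ell^-$ is two-valued, because the sign of the $K_L\to\gamma\gamma$ amplitude has so far been a model assumption. We extract this sign from existing data. The angular asymmetry in $K_L\to\pi^+\pi^-e^+e^-$ gives the sign of the magnetic $K_L\to\pi^+\pi^-\gamma$ amplitude, and two-pion unitarity transfers it to the $K_L\to\gamma^*\gamma$ form factor. The result is opposite to the $\pi^0$-pole sign adopted in the current dispersive prediction. Within that dispersive representation the conclusion needs no further hadronic estimate. Outside it, the conclusion holds for stated ranges of the other intermediate states. After also restoring the normalization constraint in the perturbative error, we obtain $\text{Br}[K_L\to\mu^+\mu^-]=6.83^{+0.20}_{-0.16}\times10^{-9}$ and $\text{Br}[K_L\to e^+e^-]=9.72(28)\times10^{-12}$. The limit on flavor-changing $Z$ couplings improves by a factor of two.

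## 1 Introduction

The decays $K_L\to\ell^+\ell^-$ probe the $s\to d\ell^+\ell^-$ transition, provided that the long-distance (LD) two-photon contribution is under control. At leading order in QED,

$$
\frac{\text{Br}[K_L\to\ell^+\ell^-]}{\text{Br}[K_L\to\gamma\gamma]}=2\sqrt{1-\frac{4m_\ell^2}{M_K^2}}\left(\frac{\alpha m_\ell}{\pi M_K}\right)^2|\mathcal A_\ell|^2,\qquad \mathcal A_\ell=\mathcal A_\ell^\text{LD}+\chi_\text{SD}. \tag{1.1}
$$

The LD part is an integral over the $K_L\to\gamma^*\gamma^*$ form factor $c(q_1^2,q_2^2)$. In the Standard Model (SM) the short-distance (SD) part is

$$
\chi_\text{SD}=1.80(6)\,\text{sgn}\,c(0,0),\qquad |c(0,0)|=3.389(14)\times10^{-9}\,\text{GeV}^{-1}. \tag{1.2}
$$

The most precise evaluation of the LD part is the dispersive one by Hoferichter, Hoid, and Ruiz de Elvira [1], who obtain

$$
\text{Br}[K_L\to\mu^+\mu^-]=7.44^{+0.41}_{-0.34}\times10^{-9},\qquad \text{Br}[K_L\to e^+e^-]=8.46(37)\times10^{-12}. \tag{1.3}
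$$

These values assume $c(0,0)<0$, the sign of the $\pi^0$ pole [2, 3]. The amplitudes for the other sign are listed in a footnote of Ref. [1]. They change the two rates by $-8\%$ and $+15\%$, more than the quoted errors.

The sign has remained open. Gérard, Smith, and Trine argued for $c(0,0)>0$ from $U(3)$ chiral perturbation theory (ChPT) and QCD-inspired assumptions on the weak couplings [4]. Recent analyses keep both solutions [5] or adopt the one closer to the measured rate [6]. A future measurement of $K_S$–$K_L$ interference in $K\to\mu^+\mu^-$ has been proposed to decide between them [7, 8].

Here we use a measurement that already exists: the $T$-odd asymmetry in $K_L\to\pi^+\pi^-e^+e^-$ [9–11]. Sehgal noted that it is sensitive to the sign of the magnetic $K_L\to\pi^+\pi^-\gamma$ amplitude [12], and Ecker and Pichl extracted that sign relative to $K_S\to\pi^+\pi^-$ [13]. The same amplitude enters the two-pion cut of $c(q^2,0)$, as exploited in Ref. [1], but there only its modulus was constrained by data. To our knowledge, the two observations have not been combined before. The measured $K_L\to\mu^+\mu^-$ rate plays no role in the argument.

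Section 2 derives the sign of the magnetic amplitude, and Sec. 3 connects it to $c(0,0)$. The SM prediction follows in Sec. 4 and the constraints on new physics in Sec. 5, with a summary in Sec. 6. The appendices treat the SD sign and the $K^*$ contribution.

## 2 Sign of the $K_L\to\pi^+\pi^-\gamma$ amplitude

### 2.1 Conventions

We use the metric $(+---)$, $\epsilon^{0123}=+1$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\mathcal L_\text{em}=-eA_\mu J^\mu$ with $e>0$, $S=1+i(2\pi)^4\delta^4(\ldots)\mathcal M$, and $\lambda_u=V_{us}^*V_{ud}>0$. The meson phases are fixed by

$$
\bar q_j\gamma_\mu\gamma_5q_i=-\sqrt2F\,\partial_\mu\Phi_{ij}+\ldots,\qquad \bar q_j\gamma_\mu q_i=-i[\Phi,\partial_\mu\Phi]_{ij}+\ldots, \tag{2.1}
$$

with $\Phi_{12}=\pi^+$ and $\Phi_{23}=K^0$. The $CP$ eigenstates are $|K_{1,2}\rangle=(|K^0\rangle\mp|\bar K^0\rangle)/\sqrt2$. Both contain $K^0$ with the same coefficient, so that $\eta_{+-}$ has its standard phase $\phi_{+-}=43.5^\circ$ [14].

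The two-photon amplitude and the magnetic amplitude for $K_L\to\pi^+(p_+)\pi^-(p_-)\gamma(q)$ are

$$
\mathcal M^{\mu\nu}=c(q_1^2,q_2^2)\,\epsilon^{\mu\nu\rho\sigma}q_{1\rho}q_{2\sigma},\qquad 
\mathcal M_M^\nu=\tfrac12M(t)\,\epsilon^{\mu\nu\rho\sigma}\Delta_\mu k_\rho q_\sigma, \tag{2.2}
$$

where $\Delta=p_+-p_-$, $k=p_++p_-$, and $t=k^2$. Appendix A derives Eq. (1.2) in these conventions, so the sign of $c$ has the same meaning as in Ref. [1].

Since $K_2$ is described by a Hermitian field, $c$ and $M$ are real up to rescattering phases. We neglect the $3\pi$ cut in the kaon mass, which has very little phase space. Watson's theorem then gives

$$
M(t)=P(t)F_\pi^V(t),\qquad F_\pi^V=|F_\pi^V|e^{i\delta_1}, \tag{2.3}
$$

with $P(t)$ real and $F_\pi^V$ the pion vector form factor.

### 2.2 $K_S\to\pi^+\pi^-$

For the operator $(\bar su)_{V-A}(\bar ud)_{V-A}$, Eq. (2.1) gives the factors

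$$
\langle\pi^-|\bar s\gamma_\mu u|K^0\rangle=-(p_K+p_-)_\mu,\qquad \langle\pi^+|(\bar ud)^\mu_{V-A}|0\rangle=i\sqrt2Fp_+^\mu.
$$

In factorization, therefore, $\mathcal M[K^0\to\pi^+\pi^-]=iG_F\lambda_uF(M_K^2-M_\pi^2)$. The full amplitude has the form

$$
\mathcal M[K_S\to\pi^+\pi^-]=if e^{i\delta_0},\qquad |f|=3.92\times10^{-7}\,\text{GeV},\qquad \delta_0\simeq38^\circ. \tag{2.4}
$$

The factorization sign $f>0$ holds more generally. Chiral symmetry relates the $\Delta I=3/2$ part to the bag parameter $B_K$ [15], which is positive, so this part has the factorization sign. The measured ratio $\Gamma[K_S\to\pi^+\pi^-]/\Gamma[K_S\to\pi^0\pi^0]=2.25>2$ shows that the $\Delta I=3/2$ and $\Delta I=1/2$ parts interfere constructively in $\pi^+\pi^-$. Their relative phase is below $90^\circ$, so they have the same sign. The statement $f>0$ is equivalent to $G_8<0$ in Refs. [1, 2].

### 2.3 Angular asymmetry

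KTeV defines [10]

$$
\sin\phi\cos\phi=(\hat n_{ee}\times\hat n_{\pi\pi})\cdot\hat z\;(\hat n_{ee}\cdot\hat n_{\pi\pi}),\qquad A_\phi=\langle\text{sgn}(\sin\phi\cos\phi)\rangle. \tag{2.5}
$$

Here $\hat n_{ee}$ and $\hat n_{\pi\pi}$ are the normals of the decay planes, and $\hat z$ is the dipion direction in the kaon rest frame. The measurements are

$$
A_\phi=(13.6\pm1.4\pm1.5)\%\ \ \text{[10]},\qquad A_\phi=(14.2\pm3.6)\%\ \ \text{[11]}. \tag{2.6}
$$

The asymmetry comes from the interference of $\mathcal M_M$ with bremsstrahlung. Direct electric emission is negligible here [13]. The bremsstrahlung amplitude is

$$
\mathcal M_\text{IB}^\nu=e\,\mathcal M_0\left[\frac{(2p_++q)^\nu}{q^2+2p_+\cdot q}-\frac{(2p_-+q)^\nu}{q^2+2p_-\cdot q}\right],\qquad \mathcal M_0=i\eta_{+-}fe^{i\delta_0}. \tag{2.7}
$$

In the dipion rest frame $\mathbf q=-|\mathbf q|\hat z$. We choose the transverse momentum of the $\pi^+$ as $p_\perp\hat x$. The transverse part of the total amplitude is then

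$$
\boldsymbol{\mathcal M}_\perp=p_\perp\big(B\,\hat x-\sqrt t\,|\mathbf q|\,M\,\hat y\big),\qquad B=2e\mathcal M_0\Sigma,\qquad \Sigma=\sum_\pm\frac1{q^2+2p_\pm\cdot q}>0. \tag{2.8}
$$

Let the leptons have transverse momenta $\pm\boldsymbol\ell$, with $\boldsymbol\ell=\ell(\cos\psi,\sin\psi)$. Contraction with the lepton tensor $k_+^\mu k_-^\nu+k_-^\mu k_+^\nu-g^{\mu\nu}q^2/2$ gives

$$
\tfrac12q^2|\boldsymbol{\mathcal M}_\perp|^2-2|\boldsymbol\ell\cdot\boldsymbol{\mathcal M}_\perp|^2+\ldots \tag{2.9}
$$

The omitted terms involve longitudinal components. They are constant or linear in $\cos\psi$ and $\sin\psi$, and drop out of the numerator of $A_\phi$.

With $\hat n_{\pi\pi}=\hat y$ and $\hat n_{ee}=(-\sin\psi,\cos\psi,0)$, Eq. (2.5) gives $\sin\phi\cos\phi=-\sin\psi\cos\psi$. The coefficient of $\sin\phi\cos\phi$ in Eq. (2.9) is therefore

$$
-4\ell^2p_\perp^2\sqrt t\,|\mathbf q|\,\text{Re}(BM^*)=8e\,\ell^2p_\perp^2\sqrt t\,|\mathbf q|\,\Sigma\,|\eta_{+-}F_\pi^V|\;fP\,\sin(\phi_{+-}+\delta_0-\delta_1). \tag{2.10}
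$$

The angle in the sine lies between $75^\circ$ and $82^\circ$ throughout the decay region. The measured magnetic amplitude has no zero there, see Eq. (3.4). Hence $\text{sgn}\,A_\phi=\text{sgn}(fP)$, and the data imply

$$
P(t)>0\qquad\text{for }4M_\pi^2\le t\le M_K^2. \tag{2.11}
$$

This agrees with Ref. [13]. Matching the bremsstrahlung terms shows that the magnetic amplitude defined there equals $-M$, and it is found there to be negative. The computed size, $A_\phi=13.7\%$ [13], also matches Eq. (2.6), which supports the phases used above.

## 3 Dispersive determination of the sign of $K_L\to\gamma\gamma$

### 3.1 Unitarity

The two-pion cut of $c(t,0)$ follows from Eq. (2.2) and $\mathcal M[\gamma^*\to\pi^+\pi^-]=-eF_\pi^V\,\Delta\cdot\varepsilon$. We write $q_\pi=\sqrt{t/4-M_\pi^2}$. The angular average is

$$
\langle\Delta^\alpha\Delta^\mu\rangle=-\tfrac43q_\pi^2\,(g^{\alpha\mu}-k^\alpha k^\mu/t),
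$$

and the phase space is $q_\pi/(4\pi\sqrt t)$. The two minus signs cancel, leaving

$$
\text{Im}_{\pi\pi}\,c(t,0)=\frac{e\,q_\pi^3}{12\pi\sqrt t}\,[F_\pi^V(t)]^*M(t)=\frac{e\,t}{24\pi}R_{\pi\pi}(t)P(t), \tag{3.1}
$$

where $R_{\pi\pi}=\frac14(1-4M_\pi^2/t)^{3/2}|F_\pi^V|^2\ge0$. The two-pion spectral function thus has the sign of $P$.

This already decides the question for the representation of Ref. [1]. There, $P(t)$ is a function of fixed sign, and the two-pion integral supplies about three quarters of $c(0,0)$. By Eq. (3.1), $P$ and $c(0,0)$ then have the same sign. The form factor behind Eq. (1.3) therefore predicts $A_\phi\simeq-14\%$, in conflict with Eq. (2.6). Only its counterpart with $c(0,0)>0$ is compatible with the data.

That representation uses vector-meson dominance for the relative weights of its components. We now test whether the conclusion survives without those weights.

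### 3.2 Two-pion contribution to the slope

The slope $S=\partial c(t,0)/\partial t|_{t=0}=b\,c(0,0)$ obeys

$$
b\,c(0,0)=\frac1\pi\int\frac{dt}{t^2}\,\text{Im}\,c(t,0)=S_{\pi\pi}+S_{I=0}+S_{K\pi}+S_\text{high}. \tag{3.2}
$$

The four terms are the $\pi\pi$ states below $1\,$GeV, the $\omega$ and $\phi$, the $K\pi$ states dominated by the $K^*$, and all heavier states. The Dalitz decays give $b=2.72(11)\,\text{GeV}^{-2}$ [1, 14]. Because $b$ is positive, $S$ and $c(0,0)$ have the same sign.

In the rest of this section, slopes are given in units of $10^{-9}\,\text{GeV}^{-3}$ and normalizations in units of $10^{-9}\,\text{GeV}^{-1}$. In these units $|S|=9.2(4)$.

Equation (3.1) yields

$$
S_{\pi\pi}=\frac{e\bar P}{24\pi^2}\int_{4M_\pi^2}^{1\,\text{GeV}^2}\frac{dt}{t}R_{\pi\pi}(t)=5.4\times10^{-3}\,\bar P, \tag{3.3}
$$

where $\bar P$ is the average of $P$ with the positive weight $R_{\pi\pi}/t$. The integral equals $3\pi\Delta\alpha_{\pi\pi}/\alpha=4.2$, from the two-pion contribution $\Delta\alpha_{\pi\pi}\simeq32.6\times10^{-4}$ to the running of $\alpha$ [16].

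In the decay region KTeV finds [17]

$$
|M(t)|=1.20\,\frac{e|f|}{M_K^4}\left(\frac{0.738\,\text{GeV}^2}{M_\rho^2-t}-1\right). \tag{3.4}
$$

We take $M_\rho=775\,$MeV and $|F_\pi^V|\simeq(1-t/0.53\,\text{GeV}^2)^{-1}$, which is adequate in this region. At $t=0.1\,\text{GeV}^2$, $0.2\,\text{GeV}^2$, and $M_K^2$, this gives $P=0.89$, $1.21$, and $1.35$ in units of $10^{-6}\,\text{GeV}^{-3}$. Thus

$$
P(t)\simeq\big(0.57+3.2\,t/\text{GeV}^2\big)\times10^{-6}\,\text{GeV}^{-3}. \tag{3.5}
$$

The function moves away from zero as $t$ approaches the $\rho$, where the weight is concentrated. As in Ref. [1], we vary its continuation between two cases. Freezing $P$ above $M_K^2$ gives $\bar P\simeq1.3\times10^{-6}\,\text{GeV}^{-3}$, while continued linear growth gives $\bar P\simeq P(M_\rho^2)=2.5\times10^{-6}\,\text{GeV}^{-3}$. Then

$$
7.0\le S_{\pi\pi}\le13.5. \tag{3.6}
$$

The two-pion cut alone has the size of the measured slope, and it is positive.

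### 3.3 Other intermediate states

**Isoscalar states.** The components of the electromagnetic current satisfy

$$
J^{I=1}_\mu-3J^{I=0}_\mu=\bar s\gamma_\mu s-\bar d\gamma_\mu d.
$$

This combination is odd under $d\leftrightarrow s$. The state $K_2$, the $CP$-conserving weak Lagrangian, and the current of the second photon are all even. In the $SU(3)$ limit, therefore, $S_{I=0}=S_{\pi\pi}/3$, which reinforces the two-pion term.

The $\pi^0$ and $\eta$ poles enhance $SU(3)$ breaking, so we treat them explicitly. Write $c(0,0)=c_\pi+c_\eta+c_r$, where $c_r$ contains the $\eta'$ pole and non-pole terms. Then

$$
S_{I=0}=\tfrac13S_{\pi\pi}+d_\pi c_\pi+d_\eta c_\eta+\Delta_\text{reg},\qquad d_i=b_i^{I=0}-\tfrac13b_i^{I=1}=\tfrac13\big(4b_i^{I=0}-b_i\big). \tag{3.7}
$$

Here $b_i$ is the slope of the transition form factor of meson $i$, and $\Delta_\text{reg}$ is the unenhanced breaking. In units of $\text{GeV}^{-2}$ the inputs are:

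- $b_\pi=1.73$ [18] and $b_\pi^{I=0}\simeq1/(2M_\omega^2)=0.82$, so that $d_\pi=0.52$;
- $b_\eta\simeq1.9$ and $b_\eta^{I=0}\simeq-0.02$ [19], so that $d_\eta=-0.66$.

The poorly known $c_\eta$ can be eliminated through $c_\eta=c(0,0)-c_\pi-c_r$. For the other quantities we adopt the following ranges:

- $c_\pi=-4.2\pm1.3$. This is the leading ChPT value (App. A) with a $30\%$ uncertainty.
- $|c_r|\le6.8$. This covers the $\eta'$ pole, about 3 in magnitude for nonet-symmetric weak mixing, plus a non-pole term as large as the physical amplitude.
- $|\Delta_\text{reg}|\le S_{\pi\pi}/3$. This allows $100\%$ breaking of the $SU(3)$ relation on top of the pole terms.

**Strange states.** The weak $K^*$–$\gamma^*$ transition also enters $K_S\to\pi^0\ell^+\ell^-$. Appendix B shows that $|S_{K\pi}|=2.7\,|a_S^*|$, where $a_S^*$ is the $K^*$-pole part of the measured parameter $|a_S|=1.2(2)$ [20]. We allow $|a_S^*|\le1.4$ with either sign, so that $|S_{K\pi}|\le3.8$.

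**Heavier states.** A $\rho(1450)$ with the weak coupling of the $\rho$ and half its photon coupling would contribute $0.14\,S_{\pi\pi}$. We allow $|S_\text{high}|\le0.2\,S_{\pi\pi}$.

### 3.4 Sum rule for $c(0,0)$

Inserting Eq. (3.7) into Eq. (3.2) gives a sum rule for $c(0,0)$ that includes its sign:

$$
(b-d_\eta)\,c(0,0)=\tfrac43S_{\pi\pi}+(d_\pi-d_\eta)c_\pi-d_\eta c_r+\Delta_\text{reg}+S_{K\pi}+S_\text{high}. \tag{3.8}
$$

The left-hand side equals $11.5(4)\,\text{sgn}\,c(0,0)$. The terms on the right are collected in Table 1.

| Term | Central value | Half-width of range |
|---|---|---|
| $\frac43S_{\pi\pi}$ | $13.6$ | $4.3$ |
| $(d_\pi-d_\eta)c_\pi$ | $-5.0$ | $1.5$ |
| $-d_\eta c_r$ | $0$ | $4.5$ |
| $\Delta_\text{reg}$ | $0$ | $S_{\pi\pi}/3\simeq3.4$ |
| $S_{K\pi}$ | $0$ | $3.8$ |
| $S_\text{high}$ | $0$ | $0.2\,S_{\pi\pi}\simeq2.0$ |

*Table 1: Contributions to the right-hand side of Eq. (3.8).*

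The central value, $8.6$, is close to the positive solution. Setting all six terms to their least favorable values at once gives

$$
\left(\tfrac43-\tfrac13-0.2\right)\times7.0-6.5-4.5-3.8=-9.2, \tag{3.9}
$$

which still does not reach $-11.5(4)$. The negative solution is excluded everywhere in the stated ranges, and we adopt

$$
c(0,0)=+3.389(14)\times10^{-9}\,\text{GeV}^{-1},\qquad \chi_\text{SD}=+1.80(6). \tag{3.10}
$$

The ranges are hadronic estimates, not bounds derived from QCD. If each half-width is instead read as one standard deviation, the sum rule gives $c(0,0)=2.5\pm2.5$. The positive solution then lies within $0.4\sigma$, and the negative one is disfavored by $2.4\sigma$.

## 4 Prediction for $K_L\to\ell^+\ell^-$

### 4.1 Reduced amplitude

We take the loop integrals from Ref. [1]. They give $\text{Im}\,\mathcal A_\mu=-5.20$, $\text{Im}\,\mathcal A_e=-21.59$, and the real parts in Table 2.

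| | $\mu$, dispersive | $\mu$, asymptotic | $e$, dispersive | $e$, asymptotic |
|---|---|---|---|---|
| $c(0,0)<0$ | $-0.50$ | $+0.34$ | $31.99$ | $-0.31$ |
| $c(0,0)>0$ | $-0.32$ | $-0.34$ | $30.98$ | $+0.31$ |

*Table 2: Contributions to $\text{Re}\,\mathcal A_\ell^\text{LD}$, from Ref. [1].*

The largest errors quoted there, $0.27$ for $\mu$ and $0.73$ for $e$, come from varying the Wilson coefficients in the asymptotic part $c^\text{asym}$. As Ref. [1] notes, this variation violates the measured normalization by $3\%$. Restoring the normalization induces a compensating change in the dispersive part. To first order, this change can be read off from Table 2.

Define $N=c^\text{asym}(0,0)/c(0,0)$, with $|N|=2.1\%$. The dispersive part $D_\ell$ depends on $c^\text{asym}$ only through the constraint that its normalization be $1-N$, at fixed total slope. The two rows of Table 2 correspond to $N=\mp|N|$, so

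$$
|N|\frac{\partial D_\mu}{\partial N}=+0.09,\qquad |N|\frac{\partial D_e}{\partial N}=-0.505. \tag{4.1}
$$

We also need the direction of the asymptotic variation. Since $c^\text{asym}$ is almost constant below $1\,$GeV, it contributes $N$ times the point-like loop function plus a lepton-universal term. The point-like real parts for $e$ and $\mu$ differ by $28.8$, so

$$
\delta\mathcal A_e^\text{asym}-\delta\mathcal A_\mu^\text{asym}=28.8\,\delta N.
$$

Shifts of equal sign would give $|\delta N|=1.6\%$. Shifts of opposite sign give $3.5\%$, in line with the quoted violation and with the pattern in Table 2. For $\delta N>0$ the shifts are thus $-0.27$ and $+0.73$.

With $r=\delta N/|N|=1.5(2)$, where the error covers the limited precision of the published numbers, the net changes are

$$
\delta\,\text{Re}\,\mathcal A_\mu=-0.27+0.09\,r=-0.14(2),\qquad \delta\,\text{Re}\,\mathcal A_e=0.73-0.505\,r=-0.03(10). \tag{4.2}
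$$

We assign $0.15$ to both. As a check, the net effect of the asymptotic term in Table 2 is $-0.25$ for $\mu$ and $-0.20$ for $e$. It is nearly lepton universal, as expected for a change that preserves normalization and slope.

Keeping the other errors of Ref. [1], we find

$$
\begin{aligned}
\text{Re}\,\mathcal A_\mu&=1.14\,(20)_\text{disp}(15)_\text{asym}(17)_\text{exp}(6)_\text{SD}\,[31]_\text{total},\\
\text{Re}\,\mathcal A_e&=33.09\,(59)_\text{disp}(15)_\text{asym}(27)_\text{exp}(6)_\text{SD}\,[67]_\text{total}.
\end{aligned} \tag{4.3}
$$

With $\text{Br}[K_L\to\gamma\gamma]=5.47(4)\times10^{-4}$ [14], Eq. (1.1) gives

$$
\boxed{\ \text{Br}[K_L\to\mu^+\mu^-]=6.83^{+0.20}_{-0.16}\times10^{-9},\qquad \text{Br}[K_L\to e^+e^-]=9.72(28)\times10^{-12}.\ } \tag{4.4}
$$

Without Eq. (4.2), the central values are unchanged and the errors are $^{+0.25}_{-0.18}$ and $0.41$. Equation (4.2) keeps the perturbative error prescription of Ref. [1] and only propagates a correlation.

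The measured values are $6.84(11)\times10^{-9}$ and $8.7^{+5.7}_{-4.1}\times10^{-12}$ [14]. The $1.7\sigma$ tension in the muon channel reported in Ref. [1] disappears. As in that work, $\mathcal O(\alpha)$ corrections to the rates are not included. They matter for a percent-level comparison with experiment, but not for the sign.

### 4.2 Comparison to previous work

The sign used in Refs. [1, 2] rests on two assumptions: the factorization sign of $G_8$, and $\pi^0$-pole dominance of $K_L\to\gamma\gamma$. We retain the first and replace the second by data. The finding that $c(0,0)$ is opposite to the $\pi^0$ pole does not even need the first, because both $P$ and $c_\pi$ are fixed relative to $f$.

Our sign agrees with Ref. [4], where the $\eta$ pole outweighs the $\pi^0$ pole. That analysis assumes dominance of the $\bar uu$ transition and selects a solution through the expected signs of weak couplings. Neither assumption enters here.

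Ecker and Pichl [13] could not turn the measured sign into a statement about the leading chiral couplings, because higher orders are large. Equation (3.1) avoids that difficulty, since it involves the full magnetic amplitude.

## 5 Consequences for physics beyond the Standard Model

The muon rate implies $\text{Re}\,\mathcal A_\mu^\text{exp}=\pm1.16(24)$ [1]. A new SD contribution must therefore satisfy

$$
\chi_\text{BSM}=0.02(39)\qquad\text{or}\qquad\chi_\text{BSM}=-2.30(39). \tag{5.1}
$$

For a flavor-changing $Z$ coupling $Z_{ds}$, normalized as in Refs. [1, 2], Eq. (A.4) gives $\chi_\text{BSM}=-4988\,\text{Re}\,Z_{ds}^\text{BSM}$. On the branch that contains the SM,

$$
\text{Re}\,Z_{ds}^\text{BSM}=-0.04(78)\times10^{-4},\qquad |\text{Re}\,Z_{ds}^\text{BSM}|<1.3\times10^{-4}\quad\text{at }90\%\text{ C.L.} \tag{5.2}
$$

The corresponding limit in Ref. [1] is $2.8\times10^{-4}$. The second branch lies at $\text{Re}\,Z_{ds}^\text{BSM}=4.6(8)\times10^{-4}$.

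## 6 Summary and outlook

The measured asymmetry in $K_L\to\pi^+\pi^-e^+e^-$ fixes the sign of the two-pion spectral function of $K_L\to\gamma^*\gamma$. In the dispersive representation of Ref. [1], this excludes the $\pi^0$-pole sign of $K_L\to\gamma\gamma$. The slope sum rule (3.8) leads to the same sign without the weights of that representation, conditional on the ranges in Table 1.

The resulting prediction (4.4) is single-valued. In the muon channel, its uncertainty is half that of Eq. (1.3). All numbers follow from published inputs, and no new fit or loop integration was performed.

The sign can be tested in three ways. A tagged measurement of $K_S$–$K_L$ interference in $K\to\mu^+\mu^-$ [7, 8] should select the solution with destructive LD–SD interference. Lattice QCD should find $K_L\to\gamma\gamma$ opposite in sign to its $\pi^0$-pole part. Finally, the $K_L\to e^+e^-$ rate should be $15\%$ higher than in Eq. (1.3).

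## A Signs of the short-distance and $\pi^0$-pole contributions

For outgoing lepton momentum $p$, the two-photon diagram is

$$
i\mathcal M=-e^2\int\frac{d^4k}{(2\pi)^4}\,\frac{c\big(k^2,(p_K-k)^2\big)\,\epsilon^{\mu\nu\rho\sigma}k_\rho p_{K\sigma}\;\bar u\gamma_\mu(\not p-\not k+m_\ell)\gamma_\nu v}{k^2(p_K-k)^2\,[(p-k)^2-m_\ell^2]}. \tag{A.1}
$$

Its normalization is fixed by the logarithm $L=\log(\Lambda^2/m_\ell^2)$ that appears for a constant form factor. We replace $k_\rho k_\alpha\to k^2g_{\rho\alpha}/4$ and use

$$
\epsilon^{\mu\nu\rho\sigma}\gamma_\mu\gamma_\nu\gamma_\rho=-6i\gamma^\sigma\gamma_5,\qquad \int\frac{d^4k}{(2\pi)^4k^4}=\frac{iL}{16\pi^2}.
$$

The result is $i\mathcal M=-\frac{3\alpha}{8\pi}c(0,0)L\,\bar u\not p_K\gamma_5v$. Since $\mathcal A_\ell=-\frac32L+\ldots$,

$$
i\mathcal M=\frac{\alpha}{4\pi}\,c(0,0)\,\mathcal A_\ell\;\bar u\not p_K\gamma_5v. \tag{A.2}
$$

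The SD Lagrangian is [21]

$$
\mathcal L=\frac{G_F\,\alpha(M_Z)}{2\sqrt2\,\pi\sin^2\theta_W}\,Y\,(\bar sd)_{V-A}(\bar\ell\ell)_{V-A}+\text{h.c.} \tag{A.3}
$$

The sum of top and charm contributions has $\text{Re}\,Y=-3.61\times10^{-4}$ [1], and a modified $Z$ coupling adds $Z_{ds}^\text{BSM}$ to $Y$.

By Eq. (2.1), $\bar s\gamma_\mu\gamma_5d+\text{h.c.}=-2F_K\partial_\mu K_2$. Equation (A.3) thus contains $\kappa\,\partial_\mu K_2\,\bar\ell\gamma^\mu\gamma_5\ell$, with

$$
\kappa=-\frac{G_F\alpha(M_Z)F_K\,\text{Re}\,Y}{\sqrt2\pi\sin^2\theta_W}.
$$

This vertex gives $i\mathcal M=\kappa\,\bar u\not p_K\gamma_5v$. Comparison with Eq. (A.2) yields

$$
\chi_\text{SD}=-\frac{2\sqrt2\,G_FF_K\,\alpha(M_Z)}{\alpha\sin^2\theta_W\;c(0,0)}\,\text{Re}\,Y=-4988\,\text{Re}\,Y\;\text{sgn}\,c(0,0), \tag{A.4}
$$

which is Eq. (1.2).

For the $\pi^0$ pole, the vertex (2.2) corresponds to $\mathcal L=-c\,K_2\,\mathbf E\cdot\mathbf B$. The anomaly gives $\mathcal L=-\frac{\alpha}{\pi F}\pi^0\,\mathbf E\cdot\mathbf B$. The octet weak Lagrangian that produces Eq. (2.4) also contains the mixing term $\frac{fF}{M_K^2-M_\pi^2}\,\partial K_2\cdot\partial\pi^0$. Together these give

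$$
c_\pi=-\frac{\alpha f}{\pi}\frac{M_K^2}{(M_K^2-M_\pi^2)^2}\simeq-4\times10^{-9}\,\text{GeV}^{-1}. \tag{A.5}
$$

This agrees in sign and size with the value $-4.2\times10^{-9}\,\text{GeV}^{-1}$ of Ref. [1].

## B $K^*$ contribution to the slope

Let $V$ be the real neutral $K^*$ field that couples to $K_2\gamma$, and let $-e\lambda A\cdot V$ be its weak mixing with the photon at the pole. Its couplings are $h$ to $K_2\gamma$ and $g/2$ to $K_1\pi^0$. They follow from the widths [14], with $p$ the respective decay momentum:

$$
\Gamma[K^{*0}\to K^0\gamma]=\frac{h^2p^3}{12\pi}=116\,\text{keV},\qquad \Gamma[K^*\to K\pi]=\frac{g^2p^3}{8\pi M_{K^*}^2}=47\,\text{MeV}. \tag{B.1}
$$

Thus $|h|=0.38\,\text{GeV}^{-1}$ and $|g|=6.4$.

Normalized like a charge form factor, the $K_S\to\pi^0\gamma^*$ amplitude is $G_Fa_Sq^2/(16\pi^2)$ at small $q^2$ [22]. We write its $K^*$ part as

$$
\frac{G_Fa_S^*q^2}{16\pi^2(1-q^2/M_{K^*}^2)}.
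$$

Equating the residue to that of $\frac12\lambda g/(M_{K^*}^2-q^2)$ gives $|\lambda|=G_F|a_S^*|M_{K^*}^4/(8\pi^2|g|)$. The pole in $c(t,0)$ is $e\lambda h/(M_{K^*}^2-t)$, so that

$$
|S_{K\pi}|=\frac{e\,G_F\,|h\,a_S^*|}{8\pi^2|g|}=2.7\,|a_S^*|\times10^{-9}\,\text{GeV}^{-3}. \tag{B.2}
$$

The range $|a_S^*|\le1.4$ assumes that the measured $a_S$ does not result from a large cancellation between the $K^*$ and non-strange resonances.
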